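\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reFree}{Theorem \ref{thm:free}}
\newtheorem*{reHtwo}{Theorem \ref{thm:Htwo}}
\newtheorem*{reAmen}{Theorem \ref{thm:amen}}
\newtheorem*{reRes}{Theorem \ref{thm:res}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}[1]{b^{(2)}_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cd}{\operatorname{cd}}

\title{Finitely generated normal subgroups, $L^2$-Betti numbers and cohomology at infinity}
\author{Claude}
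\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical theorems of Bieri, Houghton and Jackson on group extensions need a finitely presented kernel, and they fail for finitely generated kernels. We show that their cohomological conclusions can only fail in the presence of $L^2$-homology. Our first theorem says that a finitely generated normal or commensurated subgroup of infinite index in a finitely generated group of cohomological dimension two is free if and only if its second $L^2$-Betti number is finite. Our second theorem computes $H^2(G,\Z G)$ for an extension $G$ of infinite finitely generated groups whenever the second $L^2$-Betti number of $G$ vanishes. We also prove that a finitely presented amenable group which virtually maps onto $\Z^2$ is virtually $\Z^2$ or 1-acyclic at infinity. No form of the Atiyah conjecture is assumed.
\end{abstract}

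\section{Introduction}

In 1976, R. Bieri \cite{Bieri76} proved that in a finitely generated group of cohomological dimension two, every finitely presented normal subgroup of infinite index is free. C. Houghton \cite{Houghton77} and B. Jackson \cite{Jackson82} then showed that an extension $G$ of two infinite finitely presented groups, one of which is one-ended, is simply connected at infinity, so that $H^2(G,\Z G)=\{0\}$. There are versions of both theorems for commensurated subgroups \cite{Margolis,ConnerMihalik14}. Both are false if the kernel is only finitely generated (Example \ref{ex:FxF}). This leaves the problem of deciding which finitely generated kernels satisfy their conclusions. Our first theorem solves this problem for Bieri's theorem, in terms of the second $L^2$-Betti number $\bt2$.

\begin{theorem}\label{thm:free}
Let $G$ be a finitely generated group with $\cd G\leq2$, and let $H$ be a finitely generated commensurated subgroup of infinite index. Then $H$ is free if and only if $\bt2(H)<\infty$. In particular, $H$ is free if $\bt2(G)=0$.
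\end{theorem}

A conjecture going back to Gromov and Wise predicts that two-dimensional groups with $\bt2=0$ are coherent (see \cite{JaikinLinton25,FLS26}). The usual way to show that a two-dimensional group is incoherent is to find a finitely generated non-free normal subgroup of infinite index and apply Bieri's theorem. Theorem \ref{thm:free} proves the conjecture for normal and commensurated subgroups of infinite index. We do not prove it for arbitrary finitely generated subgroups.

Earlier results in this direction restrict the group. D. Kochloukova \cite{Kochloukova06} used Novikov rings to treat finitely generated kernels of maps from groups of deficiency one to $\Z$, and S. Fisher \cite{Fisher24} used them to study the dimension of such kernels in RFRS groups (see also \cite{FisherLinton26}). A. Jaikin-Zapirain and M. Linton \cite{JaikinLinton25} proved that if $G$ is locally indicable with $\cd G=2$ and $\bt2(G)=0$, then all its finitely generated subgroups are of type $FP_2$. Their argument relies on the Atiyah conjecture, which forces a bounded chain of von Neumann dimensions to stabilize. That conjecture was recently proved for torsion-free subgroups of hyperbolic groups \cite{BMM26}, but it is open for torsion-free groups in general.

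Our second theorem is the counterpart of the Houghton--Jackson theorem. It puts no restriction on dimension or torsion.

\begin{theorem}\label{thm:Htwo}
Let $G$ be a finitely generated group, and let $H$ be an infinite finitely generated commensurated subgroup of infinite index. Suppose that $\bt2(G)=0$ or that $\bt2(H)<\infty$.
\begin{enumerate}
\item If $H$ is one-ended then $H^i(G,F)=\{0\}$ for $i\leq2$ and every free $\Z G$-module $F$.
\item If $H$ is normal with quotient $Q$ then $H^2(G,\Z G)\cong H^1(H,\Z H)\otimes H^1(Q,\Z Q)$.
\end{enumerate}
\end{theorem}

The question of which groups have $H^2(G,\Z G)$ trivial is one of the main topics of M. Mihalik's survey \cite{Manual}. For finitely presented $G$, the existence of a subgroup $H$ as above was known to make $G$ semistable at infinity, and hence to make $H^2(G,\Z G)$ free abelian \cite{Mihalik83,ConnerMihalik14}. The hypotheses of Theorem \ref{thm:Htwo}(1) do not imply simple connectivity at infinity (Example \ref{ex:Poincare}).

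Amenable groups have $\bt2=0$ \cite{CheegerGromov86}, so Theorem \ref{thm:Htwo} applies whenever $H$ is amenable. In that case we can also rule out torsion in the first homology at infinity.

\begin{theorem}\label{thm:amen}
If a finitely presented group $G$ has a finitely generated, one-ended, amenable, commensurated subgroup of infinite index, then $G$ is 1-acyclic at infinity.
\end{theorem}

\begin{corollary}\label{cor:amen}
Let $G$ be a finitely presented amenable group with a finite-index subgroup that maps onto $\Z^2$. Then either $G$ is virtually $\Z^2$, or $G$ is 1-acyclic at infinity and $H^2(G,\Z G)=\{0\}$.
\end{corollary}

For solvable groups whose last non-trivial derived subgroup contains an element of infinite order, Mihalik \cite{Mihalik87} determined exactly which are simply connected at infinity. Corollary \ref{cor:amen} has a weaker conclusion, but it needs no abelian normal subgroup. The groups $BS(1,m)$ show that $\Z^2$ cannot be replaced by $\Z$ in its hypothesis, and we do not classify the remaining amenable groups.

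Theorems \ref{thm:free} and \ref{thm:Htwo} come from the following result, which holds in every degree.

\begin{theorem}\label{thm:res}
Let $n\geq2$, let $G$ be a finitely generated group, and let $H$ be a commensurated subgroup of infinite index and of type $FP_{n-1}$. Suppose that $\bt n(G)=0$ or that $\bt n(H)<\infty$. Then the restriction map $H^n(G,F)\to H^n(H,F)$ is zero for every free $\Z G$-module $F$.
\end{theorem}

Its proof also gives the next statement, which is due to G. Fel'dman \cite{Feldman71} when $H$ is of type $FP_n$.

\begin{corollary}\label{cor:Feldman}
If $H$ is of type $FP_{n-1}$ with $\cd H=n\geq2$ and $\bt n(H)<\infty$, then every semidirect product $H\rtimes\Z$ has cohomological dimension $n+1$.
\end{corollary}

\S\ref{sec:comm} introduces the coset graph of a commensurated subgroup and proves two lemmas about restriction maps.

\S\ref{sec:dim} recalls what we need about von Neumann dimension. Our use of affiliated operators follows J. Peterson and A. Thom \cite{PetersonThom11}, who applied them in degree one to extend D. Gaboriau's theorem on normal subgroups \cite{Gaboriau02}.

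\S\ref{sec:push} contains the main argument. For $n=2$ the idea is as follows. A class in $H^2(G,\Z G)$ gives each loop in the Cayley graph of $H$ a finitely supported ``linking function'' on $G$. Because $H$ is commensurated, a loop can be pushed from coset to coset, away from a point that it links, while the most distant part of its linking function keeps bounded support. A non-zero function of bounded support accounts for a definite amount of dimension, and only a finite amount is available. This lower bound takes the place of the Atiyah conjecture.

\S\ref{sec:proofs} deduces Theorems \ref{thm:res} and \ref{thm:Htwo} and Corollary \ref{cor:Feldman}, and \S\ref{sec:two} deduces Theorem \ref{thm:free}.

\S\ref{sec:amen} replaces von Neumann dimension by a count over F{\o}lner sets, which works in any characteristic, and proves Theorem \ref{thm:amen} and Corollary \ref{cor:amen}.

\S\ref{sec:ex} gives three examples.

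\section{Commensurated subgroups and their coset graphs}\label{sec:comm}

\begin{definition}
Two subgroups of $G$ are \emph{commensurable} if their intersection has finite index in both. A subgroup is \emph{commensurated} if it is commensurable with each of its conjugates.
\end{definition}

In Sections \ref{sec:comm}--\ref{sec:push}, $G$ is a group with a finite symmetric generating set $S$, and $H$ is a commensurated subgroup of infinite index. The ring $R$ is $\Z$ or a field, and $F$ is a free left $RG$-module with basis $I$.

\begin{definition}
The \emph{coset graph} $\Gamma$ has the right cosets $Hg$ as vertices, with $Hg$ joined to $Hshg$ for all $s\in S$ and $h\in H$. Write $\ell(g)$ for the distance in $\Gamma$ from $H$ to $Hg$, and put $B_r=\{g\in G\mid \ell(g)\leq r\}$.
\end{definition}

The graph $\Gamma$ is infinite and connected, and $G$ acts on it on the right. It is locally finite, because each $HsH$ is a finite union of right cosets of $H$. So each $B_r$ is a finite union of right cosets. We have $\ell(hg)=\ell(g)$ and $|\ell(sg)-\ell(g)|\leq1$ for $h\in H$ and $s\in S$.

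\begin{notation}
We view $y\in F$ as a finitely supported function $G\to\bigoplus_I R$, with support $\supp y\subseteq G$. For $X\subseteq G$ we write $F(X)$ for the set of elements supported in $X$, and $y\mapsto y|_X$ for the projection $F\to F(X)$. If $X$ is a union of right cosets of a subgroup $L$, this projection is $L$-linear. A subset of $F$ is \emph{bounded} if it lies in some $F(B_r)$.
\end{notation}

\begin{lemma}\label{lem:inject}
Suppose $H$ is finitely generated and one-ended. Then $H^i(G,F)=\{0\}$ for $i\leq1$, and the restriction map $H^2(G,F)\to H^2(H,F)$ is injective.
\end{lemma}
\begin{proof}
Every subgroup $L$ commensurable with $H$ is finitely generated and one-ended. Hence $H^q(L,RL)=\{0\}$ for $q\leq1$, and $H^q(L,-)$ commutes with direct sums in these degrees. So $H^q(L,F)=\{0\}$ for $q\leq1$.

The standard resolution of $R$ by the permutation modules $R[(G/H)^{p+1}]$ gives a spectral sequence
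$$E_1^{p,q}=\prod_\sigma H^q(G_\sigma,F)\ \Longrightarrow\ H^{p+q}(G,F),$$
where $\sigma$ runs over orbit representatives in $(G/H)^{p+1}$ \cite[Chapter VII]{Brown82}. Each stabilizer $G_\sigma$ is commensurable with $H$, so the rows $q=0,1$ vanish. Thus $H^0(G,F)$ and $H^1(G,F)$ vanish, and restriction identifies $H^2(G,F)$ with $E_\infty^{0,2}\subseteq E_1^{0,2}=H^2(H,F)$.
\end{proof}

Let $\zeta\in H^n(G,F)$. For a subgroup $L$ and $g\in G$, let $\zeta_{L,g}\in H^n(L,F(Lg))$ be obtained by restricting $\zeta$ to $L$ and projecting the coefficients to $F(Lg)$.

\begin{lemma}\label{lem:homog}
If $\zeta_{H,g}=0$ for one $g\in G$, then $\zeta_{H,g}=0$ for all $g\in G$.
\end{lemma}
\begin{proof}
If $L'$ has finite index in $L$, then the $L$-module $F(Lg)$ is induced, and hence coinduced, from the $L'$-module $F(L'g)$. The isomorphism of Shapiro's lemma is restriction followed by projection, so it sends $\zeta_{L,g}$ to $\zeta_{L',g}$. Therefore the vanishing of $\zeta_{L,g}$ depends only on $g$ and the commensurability class of $L$.

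For $a\in G$, conjugation by $a$ together with multiplication by $a$ on $F$ acts trivially on $H^n(G,F)$. So it gives an isomorphism taking $\zeta_{H,g}$ to $\zeta_{aHa^{-1},ag}$. As $aHa^{-1}$ is commensurable with $H$, we see that $\zeta_{H,g}=0$ implies $\zeta_{H,ag}=0$.
\end{proof}

\section{Von Neumann dimension}\label{sec:dim}

In this section $R=\Z$. For a countable group $L$, let $\cN(L)$ be the group von Neumann algebra, with trace $\tau$. Let $\cU(L)$ be the algebra of affiliated operators, which is the Ore localization of $\cN(L)$. We use the following facts; see \cite[Chapters 6 and 8]{Luck02} for the first three and \cite[\S2]{PetersonThom11} for the last.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Every $\cU(L)$-module has a dimension in $[0,\infty]$. Dimension is additive in short exact sequences, and the dimension of an increasing union of submodules is the supremum of their dimensions.
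\item\label{D2} For $a\in\cU(L)$ we have $\dim\cU(L)a=\tau(p)$, where $p\in\cN(L)$ is the smallest projection with $ap=a$. So finitely generated modules have finite dimension, and non-zero submodules of projective modules have positive dimension.
\item\label{D3} $\bt n(L)=\dim H_n(L,\cU(L))$, and $\bt2$ is additive under free products.
\item\label{D4} If $\bt n(L)=0$ then $H^n(L,\cU(L))=\{0\}$.
\end{enumerate}

The next two lemmas are standard.

\begin{lemma}\label{lem:support}
If $y\in F$ is non-zero and $|\supp y|\leq N$, then $1\otimes y$ generates a submodule of $\cU(H)\otimes_{\Z H}F$ of dimension at least $1/N$.
\end{lemma}
\begin{proof}
Projecting to a suitable coset and basis element, we obtain a non-zero $a\in\Z H$ with $|\supp a|\leq N$ such that our submodule maps onto $\cU(H)a$. With $p$ as in \ref{D2},
$$\|a\|_2^2=\tau(a^*a)\leq\|a\|_{\mathrm{op}}^2\,\tau(p)\leq\|a\|_1^2\,\tau(p)\leq N\|a\|_2^2\,\tau(p).\qedhere$$
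\end{proof}

\begin{lemma}\label{lem:embed}
The multiplication map $\cU(H)\otimes_{\Z H}\Z G\to\cU(G)$ is injective.
\end{lemma}
\begin{proof}
Suppose a finite sum $\sum a_jg_j$ is zero, where $a_j\in\cU(H)$ and the cosets $Hg_j$ are distinct. Multiplying on the left by a common denominator, we may assume that $a_j\in\cN(H)$. Viewed in $\ell^2(G)$, the element $a_jg_j$ is supported on $Hg_j$. Hence each $a_j$ is zero.
\end{proof}

\begin{definition}
For a $\Z H$-submodule $M\subseteq F$, let $\widehat M$ be the $\cU(H)$-submodule of $\cU(H)\otimes_{\Z H}F$ generated by $1\otimes M$.
\end{definition}

\section{Pushing cycles between cosets}\label{sec:push}

\subsection{Almost invariant submodules}

\begin{definition}
An $RH$-submodule $M\subseteq F$ is \emph{almost invariant} if there is an integer $C\geq0$ such that $sM\subseteq M+F(B_C)$ for all $s\in S$.
\end{definition}

\begin{lemma}\label{lem:push}
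Let $M$ be almost invariant and not bounded. Then there is a constant $N$ such that, for arbitrarily large $r$, some $y\in M$ satisfies
$$1\leq|\supp y-B_r|\leq N.$$
\end{lemma}
\begin{proof}
Remove the cosets in $B_C$ from $\Gamma$. The remaining graph has finitely many components, since $\Gamma$ is connected and locally finite. As $M$ is not bounded, there are $y_0\in M$ and $g_0\in\supp y_0$ such that $Hg_0$ lies in an infinite component $\Omega$.

A geodesic from the vertex $H$ to a vertex of $\Omega$ stays in $\Omega$ once it has left $B_C$. Taking a limit of longer and longer such geodesics gives a geodesic ray from $H$ with a tail in $\Omega$. Joining $Hg_0$ to this tail, we obtain an infinite path $Hg_0=v_0,v_1,v_2,\dots$ in $\Omega$ and an index $k$ such that the distances $L_j$ from $H$ to $v_j$ satisfy
\begin{equation}\label{eq:ray}
L_j>C\ \text{ for all } j,\qquad L_{j+1}=L_j+1\ \text{ for } j\geq k.
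\end{equation}

We define $y_j\in M$ and $g_j\in v_j\cap\supp y_j$ inductively. Given $y_j$ and $g_j$, write $v_{j+1}=Ha_jg_j$ with $a_j=sh$, where $s\in S$ and $h\in H$. Put $g_{j+1}=a_jg_j$. Since $hy_j\in M$, almost invariance provides $y_{j+1}\in M$ that agrees with $a_jy_j$ outside $B_C$. As $g_{j+1}\notin B_C$, we have $g_{j+1}\in\supp y_{j+1}$.

Let $T_j=\{x\in\supp y_j\mid\ell(x)\geq L_j\}$. This set contains $g_j$. Suppose $j\geq k$ and $x\in T_{j+1}$. Then $x\notin B_C$, so $a_j^{-1}x\in\supp y_j$. Also $\ell(a_j^{-1}x)\geq\ell(x)-1\geq L_j$ by \eqref{eq:ray}. Thus $a_j^{-1}T_{j+1}\subseteq T_j$. It follows that $1\leq|T_j|\leq|T_k|$ for all $j\geq k$. Take $N=|T_k|$, $r=L_j-1$ and $y=y_j$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $R=\Z$. If $M$ is almost invariant and $\dim\widehat M<\infty$, then $M$ is bounded.
\end{lemma}
\begin{proof}
The projection $F\to F(G-B_r)$ induces a $\cU(H)$-linear map $\pi_r$ on $\widehat M$. The kernels of the $\pi_r$ increase with $r$, and their union is $\widehat M$. Since $\dim\widehat M$ is finite, \ref{D1} gives
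$$\dim\pi_r(\widehat M)=\dim\widehat M-\dim\ker\pi_r\longrightarrow0.$$
If $M$ were not bounded, Lemmas \ref{lem:push} and \ref{lem:support} would give $\dim\pi_r(\widehat M)\geq1/N$ for arbitrarily large $r$, a contradiction.
\end{proof}

\subsection{The submodule of a cohomology class}\label{subsec:class}

Let $n\geq2$, and let $P_*$ be a free resolution of $R$ over $RH$ with $P_0,\dots,P_{n-1}$ finitely generated. Put $Z=\ker(P_{n-1}\to P_{n-2})$. For any $RH$-module $V$, the group $H^n(H,V)$ consists of the $H$-linear maps $Z\to V$, modulo those that extend to $P_{n-1}$.

Let $E_*$ be a free resolution of $R$ over $RG$, and let $\iota:P_*\to E_*$ be an $H$-linear chain map over the identity of $R$. Represent $\zeta\in H^n(G,F)$ by a $G$-linear map
$$\lambda:\ker(E_{n-1}\to E_{n-2})\to F.$$
The restriction of $\zeta$ to $H$ is then represented by $\xi=\lambda\iota:Z\to F$. Put $M=\xi(Z)$.

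\begin{lemma}\label{lem:almost}
$M$ is almost invariant.
\end{lemma}
\begin{proof}
Fix $s\in S$ and let $L=H\cap s^{-1}Hs$. Call an $R$-linear map $f$ \emph{semilinear} if $f(hx)=shs^{-1}f(x)$ for all $h\in L$. Note that $sLs^{-1}\leq H$. Since $L$ has finite index in $H$, the complex $P_*$ is a free resolution over $RL$, and $P_{n-1}$ is finitely generated over $RL$.

Choose a semilinear chain map $\sigma:P_*\to P_*$ over the identity of $R$. Both $\iota\sigma$ and $x\mapsto s\iota(x)$ are semilinear chain maps $P_*\to E_*$ over the identity, so there is a semilinear chain homotopy $D$ between them. For $x\in Z$ we have $\iota\sigma(x)-s\iota(x)=\partial D(x)$, and hence
$$\xi(\sigma x)-s\xi(x)=\lambda\partial D(x).$$
The semilinear map $\lambda\partial D$ is defined on all of $P_{n-1}$. Its image therefore lies in a finitely generated $RH$-submodule of $F$, and so it is bounded. As $\sigma(Z)\subseteq Z$ and $S$ is finite, the lemma follows.
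\end{proof}

\begin{lemma}\label{lem:reszero}
If $M$ is bounded then $\zeta$ restricts to zero in $H^n(H,F)$.
\end{lemma}
\begin{proof}
Say $M\subseteq F(B_r)$. The class $\zeta_{H,g}$ is represented by the map $x\mapsto\xi(x)|_{Hg}$, so it vanishes for $g\notin B_r$. Such $g$ exist because $H$ has infinite index. By Lemma \ref{lem:homog}, $\zeta_{H,g}$ vanishes for every $g$. So each of these maps extends to $P_{n-1}$, and $\xi$ is the sum of finitely many of them.
\end{proof}

\section{Proofs of Theorems \ref{thm:res} and \ref{thm:Htwo}}\label{sec:proofs}

\begin{reRes}
Let $n\geq2$, let $G$ be a finitely generated group, and let $H$ be a commensurated subgroup of infinite index and of type $FP_{n-1}$. Suppose that $\bt n(G)=0$ or that $\bt n(H)<\infty$. Then the restriction map $H^n(G,F)\to H^n(H,F)$ is zero for every free $\Z G$-module $F$.
\end{reRes}
\begin{proof}
Let $\zeta\in H^n(G,F)$, and use the notation of Subsection \ref{subsec:class} with $R=\Z$. By Lemmas \ref{lem:bounded}--\ref{lem:reszero}, it is enough to show that $\dim\widehat M<\infty$.

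Suppose first that $\bt n(H)<\infty$. There is an exact sequence
\begin{equation}\label{eq:finite}
0\to H_n(H,\cU(H))\to\cU(H)\otimes_{\Z H}Z\to\cU(H)\otimes_{\Z H}P_{n-1}.
\end{equation}
So $\cU(H)\otimes_{\Z H}Z$ has finite dimension, and it maps onto $\widehat M$.

Now suppose that $\bt n(G)=0$. Let $V=\prod_I\cU(G)$, which contains $F$. By \ref{D4} we have $H^n(G,V)=\{0\}$, so $\lambda$ extends to a $G$-linear map $E_{n-1}\to V$. Hence $\xi$ extends to an $H$-linear map $P_{n-1}\to V$, and $M$ lies in a finitely generated $\cU(H)$-submodule $V_0\subseteq V$. By Lemma \ref{lem:embed}, the natural map $\cU(H)\otimes_{\Z H}F\to V$ is injective. It embeds $\widehat M$ in $V_0$, so $\dim\widehat M<\infty$.
\end{proof}

\begin{reHtwo}
Let $G$ be a finitely generated group, and let $H$ be an infinite finitely generated commensurated subgroup of infinite index. Suppose that $\bt2(G)=0$ or that $\bt2(H)<\infty$.
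\begin{enumerate}
\item If $H$ is one-ended then $H^i(G,F)=\{0\}$ for $i\leq2$ and every free $\Z G$-module $F$.
\item If $H$ is normal with quotient $Q$ then $H^2(G,\Z G)\cong H^1(H,\Z H)\otimes H^1(Q,\Z Q)$.
\end{enumerate}
\end{reHtwo}
\begin{proof}
Part (1) follows from Lemma \ref{lem:inject} and the case $n=2$ of Theorem \ref{thm:res}.

For (2), consider the Lyndon--Hochschild--Serre spectral sequence with $E_2^{p,q}=H^p(Q,H^q(H,\Z G))$. The row $q=0$ vanishes because $H$ is infinite. The term $E_\infty^{0,2}$ is the image of restriction, so it vanishes by Theorem \ref{thm:res}. Therefore
$$H^2(G,\Z G)\cong E_2^{1,1}=H^1(Q,H^1(H,\Z G)).$$
As $H$ is finitely generated, $H^1(H,\Z G)$ is the direct sum of the groups $H^1(H,\Z[Hg])$, and $Q$ permutes these simply transitively. The group $A=H^1(H,\Z H)$ is free abelian \cite[Chapter 13]{Geoghegan08}, so $H^1(H,\Z G)$ is the free $\Z Q$-module $\Z Q\otimes A$. Since $Q$ is finitely generated, $H^1(Q,\Z Q\otimes A)\cong H^1(Q,\Z Q)\otimes A$.
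\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Feldman}]
Let $G=H\rtimes\langle t\rangle$, with $S$ consisting of $t^{\pm1}$ and generators of $H$. We have $\cd G\leq n+1$. Since $\cd H=n$, there is a free $\Z H$-module $F_0$ and a non-zero class $\eta\in H^n(H,F_0)$ \cite[VIII.2.3]{Brown82}. Put $F=\Z G\otimes_{\Z H}F_0$, so that $F(H)=F_0$.

Suppose for contradiction that $H^{n+1}(G,F)=\{0\}$. The Wang sequence
$$H^n(H,F)\xrightarrow{\,t-1\,}H^n(H,F)\to H^{n+1}(G,F)$$
then gives an $H$-linear map $\xi:Z\to F$ with $t[\xi]-[\xi]=\eta$.

Let $s=t^{\pm1}$, and let $\sigma$ be as in the proof of Lemma \ref{lem:almost}. The class $s^{-1}[\xi]-[\xi]$ is represented by $s^{-1}\xi\sigma-\xi$. It equals $\eta$ or $-t^{-1}\eta$, so it has a representative with bounded image. Maps that extend to $P_{n-1}$ also have bounded image, so $\xi\sigma-s\xi$ has bounded image. Thus $\xi(Z)$ is almost invariant. By \eqref{eq:finite} and Lemma \ref{lem:bounded}, it is bounded.

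Hence $[\xi]$ is a non-zero element of $\bigoplus_jH^n(H,F(Ht^j))$, and $t$ carries the $j$th summand isomorphically to the next one. If $a\leq b$ are the first and last indices where $[\xi]$ is non-zero, then $t[\xi]-[\xi]$ is non-zero at both $a$ and $b+1$. But $\eta$ lies in a single summand, a contradiction.
\end{proof}

\section{Groups of cohomological dimension two}\label{sec:two}

To apply Theorem \ref{thm:Htwo}(1) we need to pass to a one-ended subgroup.

\begin{lemma}\label{lem:factor}
Let $H$ be a finitely generated commensurated subgroup of infinite index in a finitely generated group $G$. Suppose $H$ is torsion-free and not free. Then $H$ has a one-ended free factor $H_1$ that is commensurated and of infinite index in a finitely generated subgroup $G_1\leq G$.
\end{lemma}
\begin{proof}
By the theorems of Grushko and Stallings, $H$ is the free product of a free group and one-ended groups $H_1,\dots,H_m$, with $m\geq1$. Call the $H$-conjugates of the $H_i$ \emph{factors}. Every finitely generated one-ended subgroup of $H$ lies in a factor, distinct factors intersect trivially, and each factor is its own normalizer in $H$.

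We claim that if $A$ is a factor and $g\in G$, then $gAg^{-1}$ is commensurable with a factor. The group $gAg^{-1}\cap H$ has finite index in $gAg^{-1}$, so it is one-ended and lies in a factor $A'$. Likewise $g^{-1}A'g\cap H$ has finite index in $g^{-1}A'g$ and lies in a factor. That factor contains a finite-index subgroup of $A$, so it is $A$. This proves the claim.

So $G$ permutes the commensurability classes of factors. The group $H$ has finitely many orbits on them, and the stabilizer in $H$ of the class of a factor is that factor. Let $G_1$ be the stabilizer in $G$ of the class of $H_1$. Then $H_1$ is commensurated in $G_1$, and $H\backslash G/G_1$ is finite. Thus $G_1$ acts on the coset graph $\Gamma$ with finitely many orbits of vertices.

The stabilizer in $G_1$ of the vertex $Hg$ is $G_1\cap g^{-1}Hg=g^{-1}A'g$, where $A'$ is the factor commensurable with $gH_1g^{-1}$. So all vertex stabilizers are finitely generated and commensurable with $H_1$. As $\Gamma$ is connected and locally finite, $G_1$ is finitely generated. If $H_1$ had finite index in $G_1$ then all orbits would be finite, which is impossible since $\Gamma$ is infinite.
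\end{proof}

\begin{reFree}
Let $G$ be a finitely generated group with $\cd G\leq2$, and let $H$ be a finitely generated commensurated subgroup of infinite index. Then $H$ is free if and only if $\bt2(H)<\infty$. In particular, $H$ is free if $\bt2(G)=0$.
\end{reFree}
\begin{proof}
Free groups have $\bt2=0$. Suppose conversely that $\bt2(H)<\infty$ and that $H$ is not free. Since $G$ is torsion-free, Lemma \ref{lem:factor} gives subgroups $H_1\leq G_1$, and $\bt2(H_1)<\infty$ by \ref{D3}. Theorem \ref{thm:Htwo}(1) shows that $H^i(G_1,F)=\{0\}$ for $i\leq2$ and all free $\Z G_1$-modules $F$. But $d=\cd G_1\leq2$, and $H^d(G_1,F)\neq\{0\}$ for some free $F$ \cite[VIII.2.3]{Brown82}. This is a contradiction.

Finally suppose that $\bt2(G)=0$. Since $\cd G\leq2$, the module $H_2(G,\cU(G))$ embeds in a projective $\cU(G)$-module, so it is zero by \ref{D2}. Also $H_2(G,-)$ preserves injections. By Shapiro's lemma and Lemma \ref{lem:embed},
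$$H_2(H,\cU(H))\cong H_2(G,\cU(H)\otimes_{\Z H}\Z G)\subseteq H_2(G,\cU(G))=\{0\}.$$
So $\bt2(H)=0$, and $H$ is free.
\end{proof}

\section{Amenable subgroups and 1-acyclicity at infinity}\label{sec:amen}

\begin{definition}
Let $X$ be the Cayley complex of a finite presentation of $G$. The group $G$ is \emph{1-acyclic at infinity} if every compact $K\subseteq X$ lies in a compact $K'$ for which $H_1(X-K')\to H_1(X-K)$ is the zero map.
\end{definition}

The following lemma is a well-known consequence of the quasi-tiling theory of Ornstein and Weiss \cite{OrnsteinWeiss87}. We include the standard short proof by random ordering.

\begin{lemma}\label{lem:cut}
Let $H$ be an amenable group with a finite generating set $T$, and let $\varepsilon>0$. There is a constant $\kappa$ such that from any finite subgraph $Y$ of the Cayley graph one can delete at most $\varepsilon|EY|$ edges and leave components with at most $\kappa$ vertices.
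\end{lemma}
\begin{proof}
Choose a finite non-empty $\Phi\subseteq H$ with $|\Phi\triangle t\Phi|\leq\varepsilon|\Phi|$ for all $t\in T$. Order the finite set $VY\cdot\Phi$ uniformly at random, and let $c(x)$ be the least element of $x\Phi$. Delete the edge from $x$ to $xt$ if $c(x)\neq c(xt)$. This requires the least element of $x\Phi\cup xt\Phi$ to lie in $x\Phi\triangle xt\Phi$, which has probability at most $\varepsilon$. So for some ordering at most $\varepsilon|EY|$ edges are deleted. The function $c$ is constant on each remaining component, and $c^{-1}(p)\subseteq p\Phi^{-1}$. Take $\kappa=|\Phi|$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $H$ be a finitely generated, amenable, commensurated subgroup of infinite index in a finitely generated group $G$, and let $k$ be a field. Then the restriction map $H^2(G,kG)\to H^2(H,kG)$ is zero.
\end{lemma}
\begin{proof}
Use Subsection \ref{subsec:class} with $R=k$, $F=kG$ and $n=2$. Take $P_1\to P_0$ to be the chain complex of the Cayley graph of $H$ on $m$ generators, so that $Z$ is its cycle space. Given $\zeta\in H^2(G,kG)$, it is enough by Lemma \ref{lem:reszero} to show that $M=\xi(Z)$ is bounded. Suppose it is not, and let $N$ be given by Lemmas \ref{lem:almost} and \ref{lem:push}.

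Choose a positive $\varepsilon<1/(2mN^2)$, and let $\kappa$ be given by Lemma \ref{lem:cut}. There are finitely many $H$-orbits of loops of length at most $\kappa$, so $\xi$ maps all of them into some $F(B_{r_0})$. Choose $r\geq r_0$ and $x\in Z$ such that $w=\xi(x)|_{G-B_r}$ satisfies $1\leq|\supp w|\leq N$. Define $\theta:Z\to F$ by $\theta(x')=\xi(x')|_{G-B_r}$. This map is $H$-linear, and it vanishes on loops of length at most $\kappa$.

Let $W\subseteq H$ be the set of vertices of the edges in $x$. By amenability there is a finite non-empty $A\subseteq H$ with $|AW|\leq2|A|$. The subgraph $Y$ spanned by $AW$ has at most $2m|A|$ edges, and it carries the cycles $hx$ for $h\in A$. After deleting edges as in Lemma \ref{lem:cut}, the remaining cycle space is spanned by loops of length at most $\kappa$. Each deleted edge lowers the dimension of the cycle space by at most one. Applying $\theta$, we get
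$$\dim_k\operatorname{span}\{hw\mid h\in A\}\leq2\varepsilon m|A|<|A|/N^2.$$
On the other hand, for each $h$ there are at most $N^2$ elements $h'$ such that $\supp hw$ meets $\supp h'w$. A greedy choice gives at least $|A|/N^2$ elements $h\in A$ for which the $hw$ have disjoint supports. These are linearly independent, a contradiction.
\end{proof}

\begin{reAmen}
If a finitely presented group $G$ has a finitely generated, one-ended, amenable, commensurated subgroup of infinite index, then $G$ is 1-acyclic at infinity.
\end{reAmen}
\begin{proof}
Let $K_1\subseteq K_2\subseteq\cdots$ be finite subcomplexes exhausting the Cayley complex $X$. Theorem \ref{thm:Htwo} gives $H^2(G,\Z G)=\{0\}$. By \cite{GeogheganMihalik86}, this means that for each $i$ the image of $H_1(X-K_j)$ in $H_1(X-K_i)$ is finite for large $j$. These images therefore stabilize at a finite group $A_i$, and the maps $A_{i+1}\to A_i$ are onto. We must show that every $A_i$ is trivial.

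Let $p$ be a prime. Since $X$ is simply connected,
$$H^2(G,\mathbb F_pG)\cong\ker\big(H^2_c(X,\mathbb F_p)\to H^2(X,\mathbb F_p)\big)\cong\varinjlim H^1(X-K_i,\mathbb F_p).$$
The last group is $\varinjlim\operatorname{Hom}(A_i,\mathbb F_p)$, and the maps in this direct system are injective. By Lemmas \ref{lem:inject} and \ref{lem:field}, $H^2(G,\mathbb F_pG)=\{0\}$. So $\operatorname{Hom}(A_i,\mathbb F_p)=\{0\}$ for all $i$ and $p$, and each $A_i$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:amen}]
Both alternatives are unchanged on passing to a finite-index subgroup, so assume that $G$ maps onto $\Z^2$. We use three results of Bieri, Neumann and Strebel \cite{BNS87} about their invariant $\Sigma$:
\begin{itemize}
\item $\Sigma$ is an open subset of the character sphere of $G$.
\item An epimorphism $\chi:G\to\Z$ has finitely generated kernel if and only if $[\chi]\in\Sigma\cap-\Sigma$.
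\item If $G$ is finitely presented with no non-abelian free subgroup, then $\Sigma\cup-\Sigma$ is the whole sphere.
\end{itemize}
The circle of characters that factor through $\Z^2$ is connected, and it is covered by the open sets $\Sigma$ and $-\Sigma$, which the antipodal map exchanges. So $\Sigma\cap-\Sigma$ meets it in a non-empty open set, which contains a rational point. This gives an epimorphism $G\to\Z$ whose kernel $H$ is finitely generated and infinite.

As $H$ is amenable, it has one or two ends. If it has two then $G$ is virtually $\Z^2$. If it has one then Theorems \ref{thm:Htwo} and \ref{thm:amen} apply.
\end{proof}

\section{Some examples}\label{sec:ex}

The first two examples show that our hypotheses cannot be dropped and that our conclusions cannot be made homotopical.

\begin{example}\label{ex:FxF}
Let $G=F_2\times F_2$, and let $H$ be the kernel of the map to $\Z$ sending all four generators to $1$. Then $H$ is finitely generated and not finitely presented (see \cite{BestvinaBrady97}). It is torsion-free and has two commuting non-abelian normal subgroups, so it is one-ended. We have $\cd G=2$ and $H^2(G,\Z G)\neq\{0\}$, so the conclusions of the theorems of Bieri and Houghton--Jackson both fail. Accordingly $\bt2(G)=1$, and Theorem \ref{thm:free} gives $\bt2(H)=\infty$.
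\end{example}

\begin{example}\label{ex:Poincare}
Let $L$ be a flag triangulation of the Poincar\'e homology sphere, and let $G$ be the right-angled Artin group on $L$. Let $H$ be the kernel of the map to $\Z$ sending every generator to $1$. Then $H$ is finitely generated \cite{BestvinaBrady97}, and $\bt2(G)=b_1(L)=0$ \cite{DavisLeary03}. By \cite{BradyMeier01}, $G$ is a 4-dimensional duality group, so $H$ is one-ended by Theorem \ref{thm:Htwo}(2). However, $G$ is not simply connected at infinity, because $L$ is not simply connected \cite{BradyMeier01}.
\end{example}

The last example shows that our theorems apply where integrality of dimensions is actually false.

\begin{example}
The finitely presented group
$$G=\langle a,s,t\mid a^2,\ [s,t],\ [a,a^t],\ a^s=aa^t\rangle$$
is an ascending HNN extension of the lamplighter group $H=\langle a,t\rangle\cong\Z/2\wr\Z$, along an endomorphism whose image has index two. So $H$ is commensurated and of infinite index. It is one-ended and amenable, but not of type $FP_2$. It has finite subgroups of every order $2^j$, and the sum of the elements of such a subgroup generates a $\cU(H)$-module of dimension $2^{-j}$. Theorem \ref{thm:amen} shows that every finitely presented group containing $H$ as a commensurated subgroup of infinite index is 1-acyclic at infinity. The particular group $G$ is known to be simply connected at infinity (see \cite{Mihalik25}). We do not know whether that holds for all groups satisfying the hypotheses of Theorem \ref{thm:amen}.
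\end{example}

\begin{thebibliography}{99}\small

\bibitem{BestvinaBrady97} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{Bieri76} R. Bieri, \emph{Normal subgroups in duality groups and in groups of cohomological dimension 2}, J. Pure Appl. Algebra 7 (1976), 35--51.

\bibitem{BNS87} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{BradyMeier01} N. Brady and J. Meier, \emph{Connectivity at infinity for right angled Artin groups}, Trans. Amer. Math. Soc. 353 (2001), 117--132.

\bibitem{Brown82} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{BMM26} E. I. Bunina, A. Miasnikov and K. Muliarchyk, \emph{The strong Atiyah conjecture for torsion-free subgroups of hyperbolic groups}, arXiv:2612.29630.

\bibitem{CheegerGromov86} J. Cheeger and M. Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology 25 (1986), 189--215.

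\bibitem{ConnerMihalik14} G. Conner and M. Mihalik, \emph{Commensurated subgroups, semistability and simple connectivity at infinity}, Algebr. Geom. Topol. 14 (2014), 3509--3532.

\bibitem{DavisLeary03} M. Davis and I. Leary, \emph{The $\ell^2$-cohomology of Artin groups}, J. London Math. Soc. 68 (2003), 493--510.

\bibitem{Feldman71} G. L. Fel'dman, \emph{On the homological dimension of group algebras of solvable groups}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 1225--1236.

\bibitem{Fisher24} S. P. Fisher, \emph{On the cohomological dimension of kernels of maps to $\Z$}, preprint, 2024.

\bibitem{FisherLinton26} S. P. Fisher and M. Linton, \emph{On the Novikov cohomology of HNN extensions}, arXiv:2611.37821.

\bibitem{FLS26} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, \emph{Coherent RFRS groups}, arXiv:2603.16763.

\bibitem{Gaboriau02} D. Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002), 93--150.

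\bibitem{Geoghegan08} R. Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.

\bibitem{GeogheganMihalik86} R. Geoghegan and M. Mihalik, \emph{A note on the vanishing of $H^n(G,\Z G)$}, J. Pure Appl. Algebra 39 (1986), 301--304.

\bibitem{Houghton77} C. H. Houghton, \emph{Cohomology and the behaviour at infinity of finitely presented groups}, J. London Math. Soc. 15 (1977), 465--471.

\bibitem{Jackson82} B. Jackson, \emph{End invariants of group extensions}, Topology 21 (1982), 71--81.

\bibitem{JaikinLinton25} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. 201 (2025).

\bibitem{Kochloukova06} D. Kochloukova, \emph{Some Novikov rings that are von Neumann finite and knot-like groups}, Comment. Math. Helv. 81 (2006), 931--943.

\bibitem{Luck02} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

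\bibitem{Margolis} A. Margolis, \emph{Groups of cohomological codimension one}, preprint, 2019.

\bibitem{Mihalik83} M. Mihalik, \emph{Semistability at the end of a group extension}, Trans. Amer. Math. Soc. 277 (1983), 307--321.

\bibitem{Mihalik87} M. Mihalik, \emph{Solvable groups that are simply connected at $\infty$}, Math. Z. 195 (1987), 79--87.

\bibitem{Mihalik25} M. Mihalik, \emph{The lamplighter group is not semistable at infinity}, arXiv:2505.14602.

\bibitem{Manual} M. Mihalik, \emph{A manual for ends, semistability and simple connectivity at infinity for groups and spaces}, arXiv:2507.17060.

\bibitem{OrnsteinWeiss87} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{PetersonThom11} J. Peterson and A. Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. 185 (2011), 561--592.

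\end{thebibliography}

\end{document}
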